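\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\proj}{\mathbb P}
\newcommand{\shfO}{\mathcal O}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
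\newcommand{\BM}{\mathrm{BM}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}
\title[Torsion in Quot schemes of points on the plane]
{Torsion in Quot schemes of points on the plane\\
and the nonexistence of affine pavings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper concerns the integral homology of Quot schemes of points on the
affine plane and on the projective plane. We show that in every rank at least
two, torsion of every prime order occurs. This gives a negative answer to the
question whether these schemes can be paved by affine spaces.

We recall the question. Let $\mathcal E$ be a locally free sheaf of rank $r$ on
a smooth complex surface $X$, and let $\Quot^n(\mathcal E)$ be the scheme of its
quotients of length $n$. An \emph{affine paving} of a variety is a finite
filtration by closed subsets whose successive differences are affine spaces.
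A variety with an affine paving has the following properties:
\begin{enumerate}
\item its class in the Grothendieck ring is a polynomial in $[\A^1]$,
\item its rational cohomology with compact support is pure,
\item its integral Borel--Moore homology is free and vanishes in odd degrees.
\end{enumerate}
Let $X$ be $\A^2$ or $\proj^2$ and $\mathcal E=\shfO^{\oplus r}$. For $r=1$ a
paving was constructed by Ellingsrud and Str{\o}mme \cite{ES}. For $r,n\ge2$ the
Quot scheme is singular, and their method does not apply. Mozgovoy \cite{Moz}
proved (1) for all $r$. This suggested that pavings exist, and he asked whether
(2) holds (see the account in \cite[\S1.3]{JKMRS}). Recently Jindal, Kaushik,
Monavari, Ricolfi and Schlegel Mejia \cite{JKMRS} proved (2) and computed the
rational cohomology, extending the work of G\"ottsche and Soergel \cite{GS}.
They use mixed Hodge modules, and the existence of pavings was left open.

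We prove that (3) fails. The reason is different for the two planes.

For $\A^2$ the torsion comes from the symmetric product. The Hilbert scheme is a
closed subscheme of the Quot scheme. If $r\ge2$, the rational Borel--Moore
homology of the Quot scheme begins in degree $4n$, so every proper subvariety of
the Hilbert scheme gives a torsion class. Some of these classes are nonzero,
because Steenrod operations detect their images in $\Sym^n\A^2$. We obtain a
complete answer: for $r\ge 2$ there is $p$-torsion if and only if $p\le n$. We
also find the lowest degree in which it occurs.

For $\proj^2$ we use a finite $p$-group of automorphisms. Its fixed locus in the
Quot scheme contains a closed chain of twelve rational curves, and a loop running
along this chain is not homologous to zero. Smith theory then forces
$p$-torsion. Our smallest example has $r=2$, $n=12$, $p=3$.

Both arguments use a description of the cohomology sheaves of the direct image
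of the constant sheaf under $\Quot^n(\mathcal E)\to\Sym^nX$. We prove it for
every $X$ and $\mathcal E$, with integer coefficients. With rational
coefficients it follows from \cite{JKMRS}. Our proof is independent of theirs
and is based on the quiver description of the Quot scheme.

Our answer for $\proj^2$ is not a full classification. We do not decide the cases
$2\le n\le11$, and for $r=2$ we treat only an explicit infinite set of lengths.
It would be interesting to settle the remaining cases, and to know what happens
on other projective surfaces.

\subsection*{Notations}

Schemes are over $\C$, and their sets of complex points carry the classical
topology. Homology has integer coefficients unless others are indicated.
We write $H^*_c$ for cohomology with compact support and $H_*^{\BM}$ for
Borel--Moore homology. For a prime $p$ we write $n=\sum_j a_jp^j$ with
$0\le a_j<p$, and put $s_p(n)=\sum_j a_j$. This is the least number of powers of
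$p$ with sum $n$, and only the $p$-adic expansion attains it. In particular
$s_p(a+b)\le s_p(a)+s_p(b)$, and $s_p(n)<n$ exactly when $p\le n$.

\section{Quot schemes -- Main results}\label{sec:main}

\subsection{Preliminary}

Let $X$ be a smooth quasi-projective surface. Sending a quotient
$\mathcal E\to F$ to its support, counted with multiplicity, gives a proper map
\[
  \pi\colon\Quot^n(\mathcal E)\to\Sym^nX .
\]
Let $V$ be the tautological bundle, whose fiber at $F$ is $H^0(F)$. Let
$U\subset X$ be open. On the open set where the support of $F$ avoids the
boundary of $U$, the spaces $H^0(U,F)$ form a direct summand $V_U$ of $V$.

We put $Q_n=\Quot^n(\shfO_{\A^2}^{\oplus r})$ and $W=\C^r$. Then $Q_n$ is the
space of the following data on a vector space $V$ of dimension $n$, modulo
$\GL(V)$:
\begin{itemize}
\item $B_1,B_2\in\End(V)$ and $i\in\Hom(W,V)$,
\item $[B_1,B_2]=0$,
\item $\Ima i$ generates $V$ under $B_1$ and $B_2$.
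\end{itemize}
The \emph{punctual Quot scheme} $Q^0_n=\pi^{-1}(n[0])$ is the locus where $B_1$
and $B_2$ are nilpotent. For general $X$ and $\mathcal E$, local coordinates and
trivializations give an identification
\begin{equation}\label{eq:fiber}
  \pi^{-1}\Bigl(\sum_x n_x[x]\Bigr)\cong\prod_x Q^0_{n_x}.
\end{equation}
Under it $V=\bigoplus_xV_x$, where $V_x$ is the tautological bundle of the factor
at $x$.

The punctual Quot scheme is the central fiber of the map from the smooth moduli
space of framed sheaves on $\proj^2$ to its Uhlenbeck space. Its homology is
therefore known from a torus action. We put
\[
  m(j)=\lfloor j/r\rfloor+1\qquad(j\ge0).
\]

\begin{Theorem}[{\cite[\S3]{NY}}]\label{thm:punctual}
The group $H_*(Q_n^0)$ is free and vanishes in odd degrees, and
\[
  \sum_{n,e}\rank H_{2e}(Q_n^0)\,q^et^n=\prod_{j\ge0}\frac1{1-q^jt^{m(j)}} .
\]
\end{Theorem}

\subsection{The statements}

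Our main results are the following two theorems.

\begin{Theorem}\label{thm:affine}
Let $r\ge2$, $n\ge1$, and let $p$ be a prime. Put $d=n+s_p(n)$ and
$H_i=H_i^{\BM}(Q_n)\otimes\Z_{(p)}$.
\begin{enumerate}
\item If $p>n$, then $H_*$ is free and vanishes in odd degrees.
\item If $p\le n$, then $H_i=0$ for $i<2d$, and $H_{2d}$ is a nonzero finite
group. It contains a nonzero class of an algebraic subvariety.
\item If $p\le n$ and $r\ge3$, then $H_{2d}\cong\Z/p$ and
\[
  \dim_{\F_p} H_{2d+1}\otimes\F_p=\#\{j\ge1\mid a_j\neq0\}-1 .
\]
\end{enumerate}
\end{Theorem}

For example $H_6^{\BM}(Q_2)$ has $2$-torsion for $r\ge2$, and the odd group
$H_{17}^{\BM}(Q_6)$ is nonzero for $r\ge3$.

\begin{Theorem}\label{thm:proj}
Let $N\ge3$ be a power of a prime $p$. Write $N=k_0+k_1+k_2$ with positive
integers $k_i$, and put
\[
  n_0=N^2+k_0k_1+k_1k_2+k_2k_0 .
\]
Then $H_*(\Quot^n(\shfO_{\proj^2}^{\oplus r}))$ has $p$-torsion if $r=2$ and
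$n=n_0$, or if $r\ge3$ and $n\ge n_0$.
\end{Theorem}

A paved variety has no torsion in its Borel--Moore homology. Taking $N=3$ in
Theorem~\ref{thm:proj}, and using \cite{ES} for $r=1$ and
$Q_1=\A^2\times\proj^{r-1}$, we get

\begin{Corollary}
\textup{(1)} $\Quot^n(\shfO_{\A^2}^{\oplus r})$ has an affine paving if and only
if $r=1$ or $n\le1$.

\textup{(2)} $\Quot^n(\shfO_{\proj^2}^{\oplus r})$ has no affine paving if $r\ge3$
and $n\ge12$. For $r=2$ it has none for $n=12$ and for infinitely many other $n$.
\end{Corollary}

\subsection{Cohomology sheaves of the direct image}

For a sequence $\nu=(\nu_0,\nu_1,\dots)$ of nonnegative integers, almost all
zero, we put
\[
  |\nu|=\sum_j m(j)\nu_j,\qquad \deg\nu=\sum_j j\nu_j,\qquad
  X^\nu=\prod_j\Sym^{\nu_j}X .
\]
There is a finite map $\sigma_\nu\colon X^\nu\to\Sym^{|\nu|}X$ given by
$(D_j)\mapsto\sum_j m(j)D_j$.

\begin{Theorem}\label{thm:sheaf}
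Let $\mathcal E$ be a locally free sheaf of rank $r\ge1$ on $X$, and let $\Lambda$
be $\Z$ or a field. Then $R^i\pi_*\Lambda=0$ for odd $i$, and
\[
  R^{2e}\pi_*\Lambda\cong\bigoplus_{|\nu|=n,\ \deg\nu=e}\sigma_{\nu*}\Lambda .
\]
\end{Theorem}

\section{The punctual Quot scheme}\label{sec:punctual}

In this section we construct an integral basis of $H_*(Q_n^0)$. For $r=1$ a basis
of this kind follows from the work of Lehn and Sorger \cite{LS}.

\subsection{A tower of projective bundles}

Let $\psi_j(V)$ be the sum of the $j$th powers of the Chern roots of $V$. It is an
integral class.

\begin{Lemma}\label{lem:cycle}
For every $j\ge1$ there is a class in $H_{2j}(Q^0_{m(j)})$ on which $\psi_j(V)$
takes the value $1$.
\end{Lemma}

\begin{proof}
We use complete flags of quotients, and impose the relation $[B_1,B_2]=0$ by an
Euler class. Virtual classes of this type were used by Negu\c{t} \cite{Negut}.

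We construct smooth projective varieties $Y_l$ with bundles $V_l$ of rank $l$ and
homomorphisms $B_1,B_2\colon V_l\to V_l$, $i\colon W\otimes\shfO\to V_l$, such that
\[
  \varphi_l=(B_1,B_2,i)\colon V_l\oplus V_l\oplus (W\otimes\shfO)\to V_l
\]
is surjective. We do not require $B_1$ and $B_2$ to commute. Let $Y_0$ be a
point. Let $Y_l\to Y_{l-1}$ be the bundle of hyperplanes
$H\subset\Ker\varphi_{l-1}$, and put
\[
  V_l=\bigl(V_{l-1}\oplus V_{l-1}\oplus (W\otimes\shfO)\bigr)/H,\qquad
  L_l=\Ker\varphi_{l-1}/H .
\]
Then $\varphi_{l-1}$ induces a surjection $V_l\to V_{l-1}$ with kernel $L_l$. We
define $B_\alpha$ on $V_l$ as this surjection followed by the map from the
$\alpha$th summand. We define $i$ as the map from the third summand. Then
$\varphi_l$ is surjective, $V_l\to V_{l-1}$ is compatible with $B_\alpha$ and $i$,
and $B_\alpha(L_l)=0$.

Put $m=m(j)$. The operators $B_\alpha$ on $V_m$ are strictly triangular for the
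filtration with quotients $L_1,\dots,L_m$. Since $\varphi_m$ is surjective, it
follows that $\Ima i$ generates $V_m$. Moreover $[B_1,B_2]$ is a section of the
bundle $\mathcal N$ of endomorphisms which shift the filtration by at least two
steps. Its zero locus $Z$ has a map $f\colon Z\to Q_m^0$ with $f^*V=V_m|_Z$.
With $z_l=c_1(L_l)$ we have
\[
  c_{\mathrm{top}}(\mathcal N)=\prod_{h\le l-2}(z_l-z_h),\qquad
  \dim Y_m-\rank\mathcal N=rm-1 .
\]
Let $[Z]^{\mathrm{loc}}\in H_{2(rm-1)}(Z)$ be the localized top Chern class
\cite[\S14.1]{Fulton}. As $j\le rm-1$, we can consider
$f_*(z_1^{rm-1-j}\cap[Z]^{\mathrm{loc}})$. The value of $\psi_j(V)$ on it is
\begin{equation}\label{eq:integral}
  \int_{Y_m}z_1^{rm-1-j}\,(z_1^j+\dots+z_m^j)\prod_{h\le l-2}(z_l-z_h).
\end{equation}

The Chern roots of $\Ker\varphi_{l-1}$ are $z_1,\dots,z_{l-1}$ and $r$ zeros. So
the push-forward of a polynomial $g(z_l)$ to $Y_{l-1}$ is the coefficient of
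$z^{-1}$ in the expansion at $z=\infty$ of
$g(z)\,z^{-r}\prod_{h<l}(z-z_h)^{-1}$. For $l\ge2$ this gives
\[
  z_l^{\,e}\prod_{h\le l-2}(z_l-z_h)\longmapsto
  \begin{cases} z_{l-1}^{\,e-r}&\text{if $e\ge r$},\\ 0&\text{if $e<r$}.\end{cases}
\]
Hence only the term $z_m^j$ contributes to \eqref{eq:integral}. Since
$j\ge r(m-1)$, its contribution is the integral of
$z_1^{rm-1-j}z_1^{j-r(m-1)}=z_1^{r-1}$ over $Y_1=\proj^{r-1}$, which is $1$.
\end{proof}

\subsection{A polynomial ring}

\begin{Lemma}\label{lem:retract}
The inclusion $Q_n^0\subset Q_n$ induces an isomorphism on homology.
\end{Lemma}

\begin{proof}
Let $\Omega_\varepsilon\subset Q_n$ be the set of quotients supported in the open
ball of radius $\varepsilon$ about the origin. The dilations of $\A^2$ with
factor in $(0,1]$ preserve $\Omega_\varepsilon$, and they carry any compact
subset of $Q_n$ into it. So $\Omega_\varepsilon\subset Q_n$ induces an isomorphism
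on homology, hence on cohomology. As $\pi$ is proper, the $\Omega_\varepsilon$
form a basis of neighborhoods of $Q_n^0$. Therefore
$H^*(Q^0_n)=\varinjlim H^*(\Omega_\varepsilon)=H^*(Q_n)$. All these groups are
finitely generated, so the assertion follows.
\end{proof}

Direct sum of vector bundles makes $\bigoplus_nH_*(B\GL_n)$ into the polynomial
ring $\Z[b_0,b_1,\dots]$, where $b_j\in H_{2j}(B\GL_1)$ is dual to $c_1^j$. The
bundles $V$ define a homomorphism of groups
\[
  \kappa\colon\bigoplus_nH_*(Q_n^0)\to\Z[b_0,b_1,\dots].
\]
Let $\gamma_j$ be the image of the class in Lemma~\ref{lem:cycle}. Let
$\gamma_0=b_0$, the image of a point of $Q_1^0$.

\begin{Proposition}\label{prop:ring}
The $\gamma_j$ are algebraically independent, and $\kappa$ is an isomorphism onto
$\Z[\gamma_0,\gamma_1,\dots]$. The ring $H^*(Q_n^0)$ is generated by the Chern
classes of $V$.
\end{Proposition}

\begin{proof}
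By \eqref{eq:fiber}, $Q_a^0\times Q_b^0$ embeds in $Q_{a+b}$, and $V$ restricts to
the direct sum of the two tautological bundles. By Lemma~\ref{lem:retract} the
image of $\kappa$ is therefore a subring. So each monomial
$\gamma^\nu=\prod_j\gamma_j^{\nu_j}$ has a preimage in
$H_{2\deg\nu}(Q^0_{|\nu|})$.

For $j\ge1$ the class $\psi_j$ takes the value $1$ on $b_0^{m-1}b_j$, and $0$ on
every other monomial in $H_{2j}(B\GL_m)$. Thus
\[
  \gamma_j=b_0^{m(j)-1}b_j+(\text{a polynomial in }b_0,\dots,b_{j-1}),
\]
and the $\gamma^\nu$ are linearly independent modulo every prime. By
Theorem~\ref{thm:punctual}, the number of $\nu$ with $|\nu|=n$ and $\deg\nu=e$ is
the rank of the free group $H_{2e}(Q_n^0)$. Hence the chosen preimages form a
basis, and $\kappa$ is injective modulo every prime. Dually,
$H^*(B\GL_n)\to H^*(Q_n^0)$ is surjective.
\end{proof}

\section{Direct images}\label{sec:direct}

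\subsection{Construction of the isomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:sheaf}]
Let $\xi=\sum n_x[x]$. By \eqref{eq:fiber} and Theorem~\ref{thm:punctual}, the
stalk of $R^i\pi_*\Lambda$ at $\xi$ is $\Hom(H_i(\pi^{-1}(\xi)),\Lambda)$. It
vanishes for odd $i$.

Let $D=(D_j)\in X^\nu$ lie over $\xi$, and let $D_j(x)$ be the multiplicity of $x$
in $D_j$. By Proposition~\ref{prop:ring} there is a unique class
$\gamma(D)\in H_{2\deg\nu}(\pi^{-1}(\xi))$ which the bundles $V_x$ send to
\[
  \bigotimes_x\prod_j\gamma_j^{D_j(x)}\in\bigotimes_xH_*(B\GL_{n_x}).
\]
As $\nu$ and $D\in\sigma_\nu^{-1}(\xi)$ vary, these classes form a basis of
$H_*(\pi^{-1}(\xi))$.

Let $\omega$ be a local section of $R^{2e}\pi_*\Lambda$, where $e=\deg\nu$. We
claim that the function $D\mapsto\langle\omega,\gamma(D)\rangle$ is locally
constant on $X^\nu$. The claim defines a homomorphism
$R^{2e}\pi_*\Lambda\to\sigma_{\nu*}\Lambda$. The sum of these homomorphisms is
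bijective on stalks by the previous paragraph, so the theorem follows.

To prove the claim near $D$, choose disjoint small balls $U_x$ about the points of
$\xi$. By the last assertion of Proposition~\ref{prop:ring}, the germ of $\omega$
at $\xi$ is a linear combination of classes $\prod_xP_x(V_{U_x})$ with
$P_x\in H^*(B\GL_{n_x})$. So we may assume that $\omega$ is such a class. If $D'$
is close to $D$, then $\sum_{x'\in U_x}D'_j(x')=D_j(x)$. On the fiber over
$\sigma_\nu(D')$ we have $V_{U_x}=\bigoplus_{x'\in U_x}V_{x'}$. Hence
\[
  \langle\omega,\gamma(D')\rangle
  =\prod_x\Bigl\langle P_x,\prod_{x'\in U_x}\prod_j\gamma_j^{D'_j(x')}\Bigr\rangle
  =\prod_x\Bigl\langle P_x,\prod_j\gamma_j^{D_j(x)}\Bigr\rangle ,
\]
which does not depend on $D'$.
\end{proof}

\subsection{Large primes}

As $\pi$ is proper and $\sigma_\nu$ is finite, the Leray spectral sequence becomes
\begin{equation}\label{eq:leray}
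  E_2^{i,2e}=\bigoplus_{|\nu|=n,\ \deg\nu=e}H_c^i(X^\nu,\Lambda)
  \Longrightarrow H_c^{i+2e}(\Quot^n(\mathcal E),\Lambda).
\end{equation}

\begin{Lemma}\label{lem:large}
Let $X$ be $\A^2$ or $\proj^2$, and let $k$ be a field in which $n!\neq0$.

\textup{(1)} $H_c^{\odd}(\Quot^n(\mathcal E),k)=0$.

\textup{(2)} If $r\ge2$, then $H_c^i(Q_n,k)=0$ for $i<4n$.
\end{Lemma}

\begin{proof}
For $a\le n$, the group $H_c^*(\Sym^aX,k)$ is the invariant part of
$H_c^*(X,k)^{\otimes a}$. It lies in even degrees, so (1) follows from
\eqref{eq:leray}. For $X=\A^2$ it lies in degree $4a$, so $\nu$ contributes only in
total degree $\sum_j(2j+4)\nu_j$. For $r\ge2$ we have
\begin{equation}\label{eq:jm}
  j+2\ge2m(j),
\end{equation}
and this degree is at least $4n$.
\end{proof}

A summand $\Z/p^a$ of the integral homology contributes to the cohomology with
coefficients in $\F_p$ in two consecutive degrees. By (1) with $k=\Q$, we conclude
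the following for both planes:
\begin{equation}\label{eq:criterion}
  H_*^{\BM}(\Quot^n(\mathcal E))\text{ has $p$-torsion}
  \iff H_c^{\odd}(\Quot^n(\mathcal E),\F_p)\neq0 .
\end{equation}
Together with Lemma~\ref{lem:large}(1), this proves Theorem~\ref{thm:affine}(1).

\section{The affine plane}\label{sec:affine}

We fix a prime $p$ and put $d=n+s_p(n)$.

\subsection{Symmetric products}

Let $\SP^n$ be the $n$th symmetric product of the sphere $\A^2\cup\{\infty\}$.
Adding the point $\infty$ embeds $\SP^{n-1}$ in $\SP^n$, with complement
$\Sym^n\A^2$. By the Dold--Thom theorem the union $\SP^\infty$ is a $K(\Z,4)$. Let
$\iota\in H^4(\SP^\infty,\F_p)$ be its fundamental class.

Let $P^i$ be the reduced powers and $\beta$ the Bockstein. For $p=2$ these mean
$Sq^{2i}$ and $Sq^1$. By the theorem of Cartan and Serre, $H^*(\SP^\infty,\F_p)$
is a free graded commutative algebra (a polynomial algebra if $p=2$). Its
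standard generators are those classes
\begin{equation}\label{eq:generator}
  \beta^{\epsilon_0}P^{i_1}\beta^{\epsilon_1}\cdots\beta^{\epsilon_{j-1}}P^{i_j}\iota
  \qquad(\epsilon_h\in\{0,1\},\ \ i_h\ge p\,i_{h+1}+\epsilon_h,\ \ i_j\ge1)
\end{equation}
which satisfy a bound on the excess. Among them are
\[
  u_0=\iota,\qquad u_j=P^{p^{j-1}}\cdots P^pP^1\iota,\qquad \beta u_j\qquad(j\ge1).
\]
The class \eqref{eq:generator} is given the \emph{weight} $p^j$. The weight of a
monomial in the generators is the sum of the weights of its factors.

\begin{Theorem}[\cite{Nakaoka}; see also \cite{Milgram}]\label{thm:Nakaoka}
The restriction $H^*(\SP^\infty,\F_p)\to H^*(\SP^n,\F_p)$ is surjective. Its kernel
is spanned by the monomials of weight greater than $n$.
\end{Theorem}

Thus $H_c^*(\Sym^n\A^2,\F_p)=H^*(\SP^n,\SP^{n-1};\F_p)$ is the subspace of
$H^*(\SP^n,\F_p)$ with a basis given by the monomials of weight $n$. One of these
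is
\[
  u=\prod_ju_j^{a_j}\in H_c^{2d}(\Sym^n\A^2,\F_p).
\]

\begin{Lemma}\label{lem:sym}
We have $H_c^i(\Sym^n\A^2,\F_p)=0$ for $i<2d$. If $p\le n$, the groups
$H'_i=H_i^{\BM}(\Sym^n\A^2)\otimes\Z_{(p)}$ satisfy
\[
  H'_{2d}\cong\Z/p,\qquad
  \dim H'_{2d+1}\otimes\F_p=\#\{j\ge1\mid a_j\ne0\}-1 .
\]
\end{Lemma}

\begin{proof}
A generator of weight $p^j$ has degree at least $2p^j+2$. The only one of this
degree is $u_j$, and the only one of degree $2p^j+3$ is $\beta u_j$ (for $j\ge1$).
So a monomial of weight $n$ with $l$ factors has degree at least $2n+2l$, and
$l\ge s_p(n)$. It follows that there is nothing below degree $2d$, and that $u$
spans degree $2d$. It also follows that degree $2d+1$ has the basis
$(u/u_j)\beta u_j$, where $j\ge1$ and $a_j\neq0$. If $p\le n$, then
\[
  \beta u=\sum_{j\ge1}a_j\,(u/u_j)\beta u_j\neq0 .
\]
The assertions on $H'_*$ now follow from the universal coefficient theorem.
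\end{proof}

\subsection{Points on vertical lines}

Let $\lambda$ be the partition of $n$ which has $a_j$ parts equal to $p^j$.
Consider
\[
  g\colon\prod_h\bigl(\A^1\times\Sym^{\lambda_h}\A^1\bigr)\to\Sym^n\A^2,\qquad
  (x_h,D_h)_h\longmapsto\sum_h\{x_h\}\times D_h .
\]
Its source is $\A^d$. It is finite, and of degree $\prod_ja_j!$ onto its image $C$.

\begin{Lemma}\label{lem:pairing}
We have $\langle u,[C]\rangle=1$ in $\F_p$.
\end{Lemma}

\begin{proof}
The collapsing map $\proj^1\times\proj^1\to\A^2\cup\{\infty\}$ extends $g$ to a
continuous map
\[
  \bar g\colon\prod_h\bigl(\proj^1\times\proj^{\lambda_h}\bigr)\to\SP^n,
\]
which sends the complement of $\A^d$ into $\SP^{n-1}$. Let $\alpha_h$ and $\eta_h$
be the hyperplane classes on the two spaces in the $h$th factor.

The map from this factor to $\SP^\infty$ is constant on
$\{\infty\}\times\proj^{\lambda_h}$. It restricts to the collapsing map on
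$\proj^1\times\proj^1$. So it pulls $\iota$ back to $\alpha_h\eta_h$. As $\iota$ is
primitive for the addition of $\SP^\infty$, we get
$\bar g^*\iota=\sum_h\alpha_h\eta_h$. Since $\alpha_h^2=0$, the Cartan formula gives
\[
  \bar g^*u_j=\sum_h\alpha_h\eta_h^{p^j}.
\]
The coefficient of $\prod_h\alpha_h\eta_h^{\lambda_h}$ in $\bar g^*u$ is therefore
$\prod_ja_j!$. This is the degree of $g$, and it is prime to $p$.
\end{proof}

The general cycle in $C$ is reduced. So $C$ is the birational image of a
subvariety $\widetilde C$ of $\Hilb^n(\A^2)$. A surjection
$\shfO^{\oplus r}\to\shfO$ embeds $\Hilb^n(\A^2)$ in $Q_n$ as a closed subscheme,
and we have
\begin{equation}\label{eq:lift}
  \langle\pi^*u,[\widetilde C]\rangle=\langle u,[C]\rangle=1 .
\end{equation}

\subsection{Vanishing in low degrees}

\begin{Lemma}\label{lem:low}
Take $X=\A^2$ and $\Lambda=\F_p$ in \eqref{eq:leray}. If $r\ge2$, then $E_2$
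vanishes in total degrees less than $2d$. If $r\ge3$, then the rows with $e>0$
vanish in total degrees less than $2d+2$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:sym} and the K\"unneth formula, $\nu$ contributes only in total
degrees at least $2\delta$, where
$\delta=\sum_j\bigl((j+1)\nu_j+s_p(\nu_j)\bigr)$. Subadditivity of $s_p$ gives
$d\le\sum_jm(j)\bigl(\nu_j+s_p(\nu_j)\bigr)$. Using $s_p(\nu_j)\le\nu_j$, we get
\[
  \delta-d\ge\sum_j\bigl(j+2-2m(j)\bigr)\nu_j .
\]
This is nonnegative by \eqref{eq:jm}. If $r\ge3$, then \eqref{eq:jm} is strict for
every $j\ge1$, so $\delta>d$ whenever $\deg\nu>0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Part (1) was proved in \S\ref{sec:direct}. Suppose $p\le n$. By
Lemma~\ref{lem:low} we have $H_c^i(Q_n,\F_p)=0$ for $i<2d$, and hence $H_i=0$ in
this range. Since $2d<4n$, the group $H_{2d}$ is finite by
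Lemma~\ref{lem:large}(2) with $k=\Q$. The class $[\widetilde C]$ is nonzero in it
by \eqref{eq:lift}. This proves (2).

Suppose moreover $r\ge3$. The row $e=0$ of \eqref{eq:leray} is the cohomology of
$\Sym^n\A^2$. Let $K$ be the cone of
\[
  \pi^*\colon R\Gamma_c(\Sym^n\A^2,\Z_{(p)})\to R\Gamma_c(Q_n,\Z_{(p)}).
\]
By Lemma~\ref{lem:low}, $K\otimes^{L}\F_p$ has no cohomology in degrees less than
$2d+2$. So $K$ is represented by a complex of finite free modules in degrees at
least $2d+2$. Dualizing, we see that $\pi_*\colon H_i\to H'_i$ is an isomorphism
for $i\le2d+1$. Now (3) follows from Lemma~\ref{lem:sym}.
\end{proof}

\begin{Remark}
Equation \eqref{eq:lift} holds also for $r=1$. But \eqref{eq:jm} then fails, and
$[\widetilde C]$ has infinite order in the Hilbert scheme by \cite{ES}.
\end{Remark}

\section{The projective plane}\label{sec:proj}

\subsection{Fixed points of $p$-groups}

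We use the following standard consequence of Smith theory.

\begin{Lemma}\label{lem:smith}
Let an algebraic torus $\mathbb T$ act on a projective scheme $M$, and let
$G\subset\mathbb T$ be a finite $p$-group. Then
$\dim H^{\odd}(M^G,\F_p)\le\dim H^{\odd}(M,\F_p)$.
\end{Lemma}

\begin{proof}
We apply the Smith--Floyd inequality \cite[Ch.~III, \S4]{Bredon} along a
composition series of $G$. It gives $\dim H^*(M^G,\F_p)\le\dim H^*(M,\F_p)$. The
Euler characteristics of $M^G$ and $M$ are both equal to that of $M^{\mathbb T}$.
Subtracting them from the two sides gives the assertion.
\end{proof}

Let $N$, $k_i$, $n_0$ be as in Theorem~\ref{thm:proj}, and put
$M=\Quot^{n_0}(\shfO_{\proj^2}^{\oplus2})$. Let $G=\mu_N^3/\mu_N$ act diagonally on
the homogeneous coordinates $X_0,X_1,X_2$. Let $G_i\subset G$ be the copy of
$\mu_N$ which scales $X_i$. Any two of the $G_i$ give a direct product
decomposition of $G$. We write a character of $G$ as the triple of its
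restrictions to $G_0,G_1,G_2$, an element of $(\Z/N)^3$ with sum zero. We choose
signs so that the character of a Laurent monomial is its exponent.

We let $G$ act on the basis $e_0,e_1$ of $\shfO^{\oplus2}$ by the characters
\[
  w_0=(0,0,0),\qquad w_1=(k_0,k_1,k_2).
\]
Then $G$ acts on $M$ as a subgroup of the torus which scales the $X_i$ and the
$e_\epsilon$. Our goal is

\begin{Proposition}\label{prop:H1}
We have $H^1(M^G,\F_p)\neq0$.
\end{Proposition}

Let $\ell_i=\{X_i=0\}$ and $c_i=\ell_i\cap\ell_{i+1}$, and let
$\ell_i^\circ=\ell_i\setminus\{c_{i-1},c_i\}$. Let $T$ be the complement of the
three lines. The stabilizer of a point is $G$ at $c_i$, is $G_i$ on
$\ell_i^\circ$, and is trivial on $T$.

From now on $s$ runs over $\Z/6$. It is read modulo $3$ in $X_s$, $G_s$, $\ell_s$,
$c_s$, and modulo $2$ in $e_s$, $w_s$. Thus $s$ goes twice around the triangle. We
define six characters $\chi_s$ by
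\[
  \chi_s|_{G_s}=w_s|_{G_s},\qquad \chi_s|_{G_{s+1}}=w_{s+1}|_{G_{s+1}} .
\]
In particular $\chi_s$ and $\chi_{s+1}$ agree on $G_{s+1}$.

\subsection{A map to the circle}

Let $F\in M^G$ and let $A\subset\proj^2$ be a $G$-stable subset. We write
$[F:\chi]_A$ for the multiplicity of $\chi$ in $\bigoplus_{x\in A}F_x$. The part
of this representation coming from one orbit is induced from the stabilizer.
Hence $[F:\chi]_A$ depends only on $\chi|_{G_s}$ if $A\subset\ell_s^\circ$, and it
is independent of $\chi$ if $A\subset T$. We put
\begin{equation}\label{eq:tau}
  \tau(F)=\sum_{s\in\Z/6}\Bigl([F:\chi_s]_{c_s}+[F:\chi_s]_{\ell_s^\circ}\Bigr)
  +2\,[F:0]_T .
\end{equation}

\begin{Lemma}\label{lem:tau}
The function $\tau$ is locally constant on $M^G$.
\end{Lemma}

\begin{proof}
Let $U$ be a $G$-stable open subset of the chart
\[
  \{X_{s+2}\neq0\}=\{c_s\}\cup\ell_s^\circ\cup\ell_{s+1}^\circ\cup T .
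\]
The contribution of the points of $U$ to \eqref{eq:tau} is
\[
  [F:\chi_s]_U+[F:\chi_{s+3}]_U .
\]
This is clear on $c_s$, $\ell_s^\circ$ and $T$. On $\ell_{s+1}^\circ$ it holds
because $\chi_{s+1},\chi_{s+4}$ agree on $G_{s+1}$ with $\chi_s,\chi_{s+3}$.

If the support of $F$ avoids the boundary of $U$, then $V_U$ is a vector bundle
near $F$ on $M^G$, with $G$ acting on its fibers. So each $[\,\cdot:\chi]_U$ is
constant near $F$. It remains to cover the support of $F$ by disjoint small sets
$U$ of this kind.
\end{proof}

Let $Y=\{\tau=1\}$, which is open and closed in $M^G$. For $F\in Y$ the support of
$F$ avoids $T$, and exactly one term of the sum in \eqref{eq:tau} is nonzero. The
function
\[
  \rho_s=\frac{|X_{s+1}|^2}{|X_{s+1}|^2+|X_{s+2}|^2}
\]
on $\ell_s$ is $G$-invariant. It is $0$ at $c_s$ and $1$ at $c_{s-1}$. We define
$\theta\colon Y\to\R/6\Z$ by
\[
  \theta(F)=\begin{cases}
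    s&\text{if $[F:\chi_s]_{c_s}=1$},\\
    s-\rho_s(O)&\text{if $[F:\chi_s]_O=1$ for an orbit $O\subset\ell_s^\circ$}.
  \end{cases}
\]

\begin{Lemma}\label{lem:theta}
The map $\theta$ is continuous.
\end{Lemma}

\begin{proof}
Suppose $\theta(F)=s$, and let $U$ be a small $G$-stable neighborhood of $c_s$.
For $F'\in Y$ close to $F$ we have $[F':\chi_s]_U=1$. This multiplicity comes from
a single orbit $O\subset U$, which is not in $T$. There are three cases.
\begin{itemize}
\item If $O=\{c_s\}$, then $\theta(F')=s$.
\item If $O\subset\ell_s^\circ$, then $\theta(F')=s-\rho_s(O)$, and $\rho_s(O)$ is
close to $0$.
\item If $O\subset\ell_{s+1}^\circ$, then $[F':\chi_{s+1}]_O=1$. So
$\theta(F')=s+1-\rho_{s+1}(O)$, and $\rho_{s+1}(O)$ is close to $1$.
\end{itemize}
Thus $\theta$ is continuous at $F$. If $\theta(F)$ is given by an orbit in
$\ell_s^\circ$, we take a small neighborhood $U$ of that orbit. It meets only
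$\ell_s^\circ$ and $T$. So for $F'$ close to $F$ we have
$\theta(F')=s-\rho_s(O)$ with $O\subset U$.
\end{proof}

\subsection{A closed chain of rational curves}

We put $k_i(0)=k_i$ and $k_i(1)=N-k_i$, the argument being read modulo $2$. Then
$0<k_i(\epsilon)<N$, and $k_i(\epsilon)$ represents the restriction of
$w_{\epsilon+1}-w_\epsilon$ to $G_i$. We define $G$-stable subschemes of $\proj^2$ by
\begin{align*}
  P_i(\epsilon)&=\bigl\{X_i^{k_i(\epsilon)}=X_{i+1}^{k_{i+1}(\epsilon)}=0\bigr\},\\
  Z_s(t)&=\bigl\{X_s^{k_s(s)}=0,\ \ X_{s+1}^N=t\,X_{s+2}^N\bigr\}\qquad(t\in\proj^1).
\end{align*}
The first is supported at $c_i$. The second is a flat family of complete
intersections supported on $\ell_s$. It is concentrated at $c_{s-1}$ for
$t=\infty$ and at $c_s$ for $t=0$. Consider the quotients
\[
  F_s(t)=\shfO_{Z_s(t)\sqcup P_{s+1}(s)}\,e_s\ \oplus\
         \shfO_{P_{s-1}(s+1)\sqcup P_s(s+1)}\,e_{s+1}
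\]
of $\shfO^{\oplus2}$. The length of $F_0(t)$ is
\[
  Nk_0+k_1k_2+(N-k_0)(2N-k_1-k_2)=n_0 .
\]
The next lemma shows in particular that all the $F_s(t)$ have this length.

\begin{Lemma}\label{lem:pencil}
The quotients $F_s(0)$ and $F_{s+1}(\infty)$ belong to a flat family of $G$-fixed
quotients over $\proj^1$, all supported in $\{c_0,c_1,c_2\}$.
\end{Lemma}

\begin{proof}
The two quotients agree at $c_{s+1}$ and at $c_{s+2}=c_{s-1}$. Near $c_s$ we use
the coordinates $x=X_{s+1}/X_{s+2}$ and $y=X_s/X_{s+2}$. We write $(h,l)$ for the
character of $x^hy^l$. Put $a=k_{s+1}(s)$ and $b=k_s(s)$. Then
\begin{equation}\label{eq:weights}
  w_{s+1}=w_s+(a,b),\qquad \chi_s=w_s+(a,0),\qquad \chi_{s+3}=w_s+(0,b).
\end{equation}
The kernels of the two quotients at $c_s$ are
\begin{align*}
  F_s(0)&:\quad (x^N,y^b)\,e_s\oplus(x^{N-a},y^{N-b})\,e_{s+1},\\
  F_{s+1}(\infty)&:\quad (x^a,y^b)\,e_s\oplus(x^{N-a},y^N)\,e_{s+1}.
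\end{align*}
Let $K=(x^N,y^b)\,e_s\oplus(x^{N-a},y^N)\,e_{s+1}$ be their intersection. The
elements $x^ae_s$ and $y^{N-b}e_{s+1}$ both have the character $\chi_s$. Modulo $K$
they lie in different summands, and both have the annihilator $(x^{N-a},y^b)$.
Hence the submodules
\[
  K+\shfO\cdot\bigl(\lambda\,x^ae_s+\mu\,y^{N-b}e_{s+1}\bigr),
  \qquad[\lambda:\mu]\in\proj^1,
\]
are $G$-stable and have constant colength. They give a flat family, which contains
the two kernels at $[0:1]$ and $[1:0]$.
\end{proof}

\begin{Lemma}\label{lem:edge}
For $t\ne0,\infty$, let $O\subset\ell_s^\circ$ be the orbit which supports
$Z_s(t)$. Then $F_s(t)\in Y$ and $\theta(F_s(t))=s-\rho_s(O)$.
\end{Lemma}

\begin{proof}
In the notation of \eqref{eq:weights}, the characters of $\shfO_{P_s(s)}e_s$ are
$w_s+(h,l)$ with $0\le h<a$ and $0\le l<b$. Those of $\shfO_{P_s(s+1)}e_{s+1}$ are
$w_s+(h,l)$ with $a\le h<N$ and $b\le l<N$. Neither list contains $\chi_s$ or
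$\chi_{s+3}$. This holds for every $s$, so none of the six sheaves
$\shfO_{P_i(\epsilon)}e_\epsilon$ contributes to $\tau$.

The group $G_s$ acts on a stalk of $\shfO_{Z_s(t)}e_s$ with the characters
$w_s|_{G_s}+l$ for $0\le l<b$, each occurring once. These include $\chi_s|_{G_s}$
but not $\chi_{s+3}|_{G_s}$. Hence $[F_s(t):\chi_s]_O=1$ and
$[F_s(t):\chi_{s+3}]_O=0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:H1}]
For $s=1,\dots,6$ in turn, we follow $F_s(t)$ along the positive real axis from
$t=\infty$ to $t=0$. We then pass to $F_{s+1}(\infty)$ along a path in the family
of Lemma~\ref{lem:pencil}. This gives a loop in $M^G$, which lies in $Y$ by
Lemmas~\ref{lem:tau} and~\ref{lem:edge}.

Along $F_s(t)$ the map $\theta$ increases from $s-1$ to $s$. On the family of
Lemma~\ref{lem:pencil} it takes integer values, so it is constant by
Lemma~\ref{lem:theta}. The image of the loop therefore winds once around
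$\R/6\Z$. Hence $\theta^*$ is injective on $H^1(\R/6\Z,\F_p)$. Since $Y$ is open
and closed in $M^G$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Proposition~\ref{prop:H1} and Lemma~\ref{lem:smith} give
$H^{\odd}(M,\F_p)\ne0$. By \eqref{eq:criterion} this proves the case $r=2$.

Let $r\ge3$ and $n\ge n_0$. Let $\mu_p$ act on
$\shfO^{\oplus r}=\shfO^{\oplus2}\oplus\shfO^{\oplus(r-2)}$ by scalars on the second
summand. Its fixed locus in $\Quot^n(\shfO^{\oplus r})$ contains
\[
  M\times\Quot^{n-n_0}(\shfO^{\oplus(r-2)})
\]
as an open and closed subset. This product has odd cohomology with coefficients
in $\F_p$. We conclude by Lemma~\ref{lem:smith} and \eqref{eq:criterion}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bredon}
G.~E.~Bredon, \emph{Introduction to compact transformation groups},
Academic Press, 1972.

\bibitem{ES}
G.~Ellingsrud and S.~A.~Str{\o}mme, \emph{On the homology of the Hilbert scheme of
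points in the plane}, Invent. Math. \textbf{87} (1987), 343--352.

\bibitem{Fulton}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem{GS}
L.~G\"ottsche and W.~Soergel, \emph{Perverse sheaves and the cohomology of Hilbert
schemes of smooth algebraic surfaces}, Math. Ann. \textbf{296} (1993), 235--245.

\bibitem{JKMRS}
S.~Jindal, A.~Kaushik, S.~Monavari, A.~T.~Ricolfi and S.~Schlegel Mejia,
\emph{Purity and Quot schemes on surfaces}, arXiv:2611.37716.

\bibitem{LS}
M.~Lehn and C.~Sorger, \emph{Symmetric groups and the cup product on the
cohomology of Hilbert schemes}, Duke Math. J. \textbf{110} (2001), 345--357.

\bibitem{Milgram}
R.~J.~Milgram, \emph{The homology of symmetric products},
Trans. Amer. Math. Soc. \textbf{138} (1969), 251--265.

\bibitem{Moz}
S.~Mozgovoy, \emph{Motivic classes of Quot-schemes on surfaces}, arXiv:1911.07561.

\bibitem{NY}
H.~Nakajima and K.~Yoshioka, \emph{Lectures on instanton counting},
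Algebraic structures and moduli spaces, CRM Proc. Lecture Notes \textbf{38},
Amer. Math. Soc., 2004, 31--101.

\bibitem{Nakaoka}
M.~Nakaoka, \emph{Cohomology mod $p$ of symmetric products of spheres}, I, II,
J. Inst. Polytech. Osaka City Univ. Ser. A \textbf{9} (1958), 1--18;
\textbf{10} (1959), 67--89.

\bibitem{Negut}
A.~Negu\c{t}, \emph{Moduli of flags of sheaves and their $K$-theory},
Algebr. Geom. \textbf{2} (2015), 19--43.

\end{thebibliography}
\end{document}
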